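\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\GK}{GK_\Omega^{\mathbb{T}}}
\newcommand{\KK}{K_\Omega^{\mathbb{T}}}
\newcommand{\Mo}{\mathring{M}}
\newcommand{\Do}{\mathring{\Delta}}

\begin{document}

\title[Toric generalized K\"ahler structures]
{Toric generalized K\"ahler structures as complex shears of K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Wang classified toric generalized K\"ahler structures of symplectic type on
a compact toric symplectic manifold by triples $(\tau,C,F)$. Here $\tau$ is
the symplectic potential of a canonically associated toric K\"ahler structure
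$I_0$, and $C,F$ are constant anti-symmetric matrices, with $F$ subject to a
positivity condition. We give a short proof of this theorem. The matrix
$A=F/2+\ii C$ defines a unipotent automorphism $S_A$ of the complexified
tangent bundle, visibly smooth on the whole manifold, and the $(0,1)$-bundles
of the two complex structures are the images of that of $I_0$ under
$S_{\pm A}$. Smoothness at the boundary of the moment polytope is then
automatic, and positivity of $I_0$ follows from an averaging identity. An
example on $\mathbb{C}P^3$ shows that, contrary to a conjecture of Wang, the
condition on $F$ cannot be tested in the interior of the polytope alone.
\end{abstract}
\maketitle

\section{Introduction}
Generalized K\"ahler (GK) geometry is the biHermitian geometry of
Gates--Hull--Ro\v{c}ek \cite{GHR}, recast by M. Gualtieri \cite{Gu} in terms
of generalized complex structures. Toric manifolds are among the few settings
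in which it can be described explicitly. The model is the theory of
V. Guillemin \cite{Gul} and M. Abreu \cite{Ab}, which encodes a toric K\"ahler
structure in a convex function $\tau$ on the moment polytope $\Delta$, its
\emph{symplectic potential}.

L. Boulanger \cite{Bou} extended this description to the \emph{anti-diagonal}
toric GK structures of symplectic type, where a constant anti-symmetric matrix
$C$ appears next to $\tau$. Y. Wang completed that case in \cite{W1} and
treated the general one in \cite{W2}, where a second such matrix $F$ is
needed. The main theorem of \cite{W2} has three parts.
\begin{itemize}
\item[(a)] The function $\tau$ attached to a toric GK structure of symplectic
type on a compact manifold $M$ is the potential of a canonical toric K\"ahler
structure $I_0$, smooth on all of $M$ \cite[Thm.~4.3, Cor.~4.4]{W2}.
\item[(b)] Conversely, any toric K\"ahler structure, any $C$, and any $F$
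satisfying condition (\ref{posi1}) below define such a GK structure on $M$
\cite[Thm.~6.2]{W2}.
\item[(c)] These triples $(\tau,C,F)$ classify the structures up to
equivariant symplectomorphism \cite[Thm.~6.4]{W2}.
\end{itemize}

The difficulty lies over the boundary of $\Delta$, where action-angle
coordinates break down. In \cite{W2} the metric, the 2-form $b$ and the inverse
of the sum of the two complex structures are written as block matrices, and the
blocks are compared one by one with those of a reference structure. This
reduces the problem to the anti-diagonal case, which requires its own boundary
analysis in \cite{W1}. Apostolov--Streets--Ustinovskiy \cite{ASU1} derive from
Wang's results a description by two types of deformation, one for $C$ and one
for $F$. In \cite[Lemma~6.3]{ASU2} they express the positivity condition face
by face, and this is the form used in recent work \cite{HS,HZ}.

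In this article we prove (a), (b) and (c) without any such boundary analysis.
We work with the $(0,1)$-bundles $L_\pm$ of the two complex structures $J_\pm$
instead of the tensors $J_\pm$. The reason is that $J_\pm$ depend on $C$
through a matrix inverse, whereas $L_\pm$ depend on both $C$ and $F$ through
one linear shear. If $X_j$ generate the action and $\mu$ is the moment map, then
\[L_\pm=S_{\pm A}L_0,\qquad
S_A=\textup{Id}+\sum_{j,k}A_{jk}\,d\mu_k\otimes X_j,\qquad
A=\tfrac12F+\ii C,\]
where $L_0$ is the $(0,1)$-bundle of $I_0$. The map $S_A$ is smooth and
invertible on all of $M$, which settles smoothness in both directions. Tameness
is positivity of a Hermitian form $h$, and
\[h(v)=\tfrac12\bigl(h(S_Av)+h(S_{-A}v)\bigr).\]
So $L_0$ is positive at every point because $L_+$ and $L_-$ are. The
anti-diagonal case needs no separate treatment.

Several ingredients are not ours. The local normal form (Thm.~\ref{local}) is
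due to Boulanger and Wang; we reprove it. For \emph{real} $A$, the map $S_A$ is
the map $\mathcal{F}_t$ in the proof of \cite[Thm.~6.2]{W2}, and Wang remarks
there that it simplifies the passage to the anti-diagonal case. A complex
combination of $C$ and $F$ is known as the coefficient matrix of the Hitchin
Poisson structure \cite{W2,ASU2}. Describing complex structures by positive
subspaces is classical, and Gualtieri \cite{GuH} deforms GK structures by
complex gauge transformations of Dirac structures in a similar spirit. What we
add, and have not seen elsewhere, is the use of the shear with complex $A$,
which removes $C$ and $F$ at once, together with the averaging identity.

The article is arranged as follows. \S~\ref{back} translates the definitions
into the language of subbundles. \S~\ref{loc} recalls the K\"ahler case and
derives the local normal form. Part (a) is proved in \S~\ref{com}
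(Thm.~\ref{cano}). Parts (b) and (c) are proved in \S~\ref{con}
(Thms.~\ref{main} and \ref{moduli}), where we also recover the facewise
criterion. \S~\ref{ex} gives a counterexample to a conjecture in
\cite[\S~6]{W2}. No result of \cite{Bou,W1,W2,ASU1,ASU2} is used in the proofs.
The results of \cite{W2} that go beyond the classification, such as those on
the case $C=0$ and on reduction, are not revisited.

\section{GK structures of symplectic type}\label{back}
Let $(M,\Omega)$ be a symplectic manifold of dimension $2n$. An almost complex
structure $J$ is \emph{tamed} if $\Omega(u,Ju)>0$ for $u\neq0$. Its
\emph{symplectic adjoint} $J^\Omega=-\Omega^{-1}J^*\Omega$ is the almost
complex structure characterized by
\begin{equation}\label{adj}\Omega(J^\Omega u,w)=-\Omega(u,Jw).\end{equation}
As in \cite{Bou,W2}, we work with the following description, whose equivalence
with the definition by generalized complex structures is shown in \cite{En}.

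\begin{definition}
A GK structure of symplectic type on $(M,\Omega)$ is a tamed almost complex
structure $J_+$ such that $J_+$ and $J_-:=J_+^\Omega$ are both integrable. It
is K\"ahler if $J_+=J_-$.
\end{definition}

Extend $\Omega$ complex bilinearly to $T_{\mathbb{C}}M$, and write $L^\perp$
for the $\Omega$-orthogonal of a subbundle $L$. Consider the Hermitian form
\[h(v)=\frac{1}{2\ii}\,\Omega(\bar v,v),\]
so that $h(u+\ii w)=\Omega(u,w)$ for real $u,w$. We call a smooth complex
subbundle $L\subset T_{\mathbb{C}}M$ \emph{positive} if it has rank $n$ and
$h(v)>0$ for all nonzero $v\in L$.

\begin{lemma}\label{dict}
The map $J\mapsto T^{0,1}_J$ is a bijection from tamed almost complex
structures onto positive subbundles. If $L=T^{0,1}_J$ is positive, then
$L^\perp=T^{0,1}_{J^\Omega}$, and $L^\perp$ is positive too.
\end{lemma}
\begin{proof}
We have $T^{0,1}_J=\{u+\ii Ju\}$ and $h(u+\ii Ju)=\Omega(u,Ju)$, so $J$ is
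tamed exactly when $T^{0,1}_J$ is positive. A positive $L$ satisfies
$L\cap\bar L=0$, because $h(\bar v)=-h(v)$. Hence it is the $(0,1)$-bundle of a
unique $J$. If $J^\Omega v=-\ii v$ and $Jw=-\ii w$, then (\ref{adj}) gives
$\Omega(v,w)=0$. Comparing ranks, $T^{0,1}_{J^\Omega}=L^\perp$. Finally,
(\ref{adj}) gives $\Omega(u,J^\Omega u)=\Omega(u,Ju)$, so $J^\Omega$ is tamed.
\end{proof}

Thus \emph{a GK structure of symplectic type is a positive subbundle $L_+$ such
that $L_+$ and $L_-:=L_+^\perp$ are involutive}. It is K\"ahler exactly when
$L_+$ is Lagrangian.

\emph{Remark}. A smooth subbundle $L$ that is involutive, or Lagrangian, over a
dense open set is so everywhere. Indeed, these conditions are the vanishing of
the smooth tensors $\wedge^2L\to T_{\mathbb{C}}M/L$ and
$\wedge^2L\to\mathbb{C}$ induced by the Lie bracket and by $\Omega$.

\section{Local theory}\label{loc}
\subsection{Abreu-Guillemin theory}
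From now on $(M,\Omega,\T,\mu)$ is a compact connected toric symplectic
manifold of dimension $2n$. A basis of the Lie algebra $\mathfrak{t}$ of $\T$
gives vector fields $X_j$ and components $\mu_j$ of the moment map, and on all
of $M$
\begin{equation}\label{ham}
\Omega(X_j,\cdot)=-d\mu_j,\qquad d\mu_j(X_k)=0.
\end{equation}
We recall some standard facts \cite{Del,Gul}. The map $\mu$ identifies $M/\T$
with a simple polytope
\[\Delta=\{x\in\mathfrak{t}^*\mid l_j(x):=(u_j,x)-\lambda_j\geq0,\
j=1,\dots,d\},\]
where the $u_j$ are the primitive inward normals of the facets. Let $\Do$ be
its interior. The open set $\Mo=\mu^{-1}(\Do)$ is dense, and it admits
\emph{angle coordinates} $\theta$, that is, an identification
$(\mu,\theta):\Mo\cong\Do\times\T$ in which $X_j=\partial_{\theta_j}$ and
$\Omega=\sum_jd\mu_j\wedge d\theta_j$. We treat $d\mu$ and $d\theta$ as column
vectors of 1-forms.

We write $\GK(M)$ for the set of $\T$-invariant GK structures of symplectic
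type and $\KK(M)$ for the subset of K\"ahler ones. For $I_0\in\KK(M)$ there are
angle coordinates and a function $\tau$ on $\Do$, with positive-definite
Hessian $\phi_s$, such that
\begin{equation}\label{pot}
I_0\partial_{\mu_j}=\sum_k(\phi_s)_{kj}X_k.
\end{equation}
(This is also the case $J_+=J_-$ of Thm.~\ref{local} below.) The function
$\tau$, defined up to an affine function, is the \emph{symplectic potential}
of $I_0$.

Let $\mathrm{K}$ be the set of continuous functions $\tau$ on $\Delta$ such
that $\tau-\frac12\sum_jl_j\ln l_j$ is smooth on $\Delta$ and the restriction
of $\tau$ to each open face, including $\Do$, has positive-definite Hessian.
The classification in the K\"ahler case reads as follows.

\begin{theorem}[\cite{Gul,Ab}; see also \cite{ACGT,Ap}]\label{AG}
Taking the symplectic potential gives a bijection from $\KK(M)$ modulo
$\T$-equivariant symplectomorphisms onto $\mathrm{K}$ modulo affine functions.
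\end{theorem}

We use this only in Thm.~\ref{moduli} and Cor.~\ref{face}, to replace $I_0$ by
its potential.

\subsection{General toric GK structures of symplectic type}
Fix angle coordinates. To a smooth map $Z$ from $\Do$ to complex $n\times n$
matrices we attach its graph
\[L_Z=\{v\in T_{\mathbb{C}}\Mo\mid d\theta(v)=Z\,d\mu(v)\}.\]
If $v\in L_Z$ and $w\in L_W$, then $\Omega(v,w)=d\mu(v)^T(W-Z^T)\,d\mu(w)$.
Consequently
\begin{equation}\label{graph}
L_Z^\perp=L_{Z^T},\qquad
h(v)=\frac{1}{2\ii}\,\bar a^T(Z-\bar Z^T)a\quad
\text{for } v\in L_Z,\ a=d\mu(v).
\end{equation}

\begin{lemma}\label{inv}
$L_Z$ and $L_Z^\perp$ are both involutive if and only if $Z=\Hess f+A$ for a
complex function $f$ on $\Do$ and a constant complex anti-symmetric matrix $A$.
\end{lemma}
\begin{proof}
The fields $V_j=\partial_{\mu_j}+\sum_kZ_{kj}X_k$ form a frame of $L_Z$. The
bracket $[V_j,V_l]=\sum_k(\partial_jZ_{kl}-\partial_lZ_{kj})X_k$ is killed by
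$d\mu$, so it lies in $L_Z$ only if it vanishes. Thus $L_Z$ is involutive if
and only if $\partial_lZ_{kj}$ is symmetric in $l,j$. Likewise $L_{Z^T}$ is
involutive if and only if $\partial_lZ_{kj}$ is symmetric in $l,k$. Together
these say that $\partial_lZ_{kj}$ is totally symmetric. In that case the
anti-symmetric part of $Z$ is constant, and the symmetric part is a Hessian by
the Poincar\'e lemma on the convex set $\Do$. The converse is clear.
\end{proof}

Throughout, a complex anti-symmetric matrix is written as
\[A=\tfrac12F+\ii C,\qquad C,F\in\mathcal{A}_n,\]
where $\mathcal{A}_n$ is the space of real anti-symmetric $n\times n$ matrices.

\begin{theorem}[\cite{Bou,W1}]\label{local}
Let $J_+\in\GK(\Mo)$. There are angle coordinates, a real function $\tau$ on
$\Do$ with Hessian $\phi_s$, and constant matrices $C,F\in\mathcal{A}_n$ such
that
\begin{equation}\label{normal}L_\pm=L_{\ii\phi_s\pm A}.\end{equation}
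The matrices $\phi_s,C,F$ are determined by $J_+$. Conversely, (\ref{normal})
defines an element of $\GK(\Mo)$ if and only if
\begin{equation}\label{posi}
\phi_s-\tfrac{\ii}{2}F\quad\text{is positive-definite on }\Do.
\end{equation}
\end{theorem}
\begin{proof}
Over $\Mo$ the kernel of $d\mu$ is spanned by the $X_j$, and $h$ vanishes on
it. As $L_+$ is positive, $d\mu:L_+\to\mathbb{C}^n$ is an isomorphism at each
point. By invariance $L_+=L_Z$ with $Z$ a function of $\mu$, and
Lemma~\ref{inv} gives $Z=\Hess(\rho+\ii\tau)+A$ with $\rho,\tau$ real. In the
angle coordinates $\theta-\nabla\rho(\mu)$ the term $\Hess\rho$ disappears,
which is (\ref{normal}). Any change of angle coordinates adds a real symmetric
matrix to $Z$, so it affects neither $\phi_s$ nor $A$.

Conversely, the bundles (\ref{normal}) are invariant, orthogonal to each other,
and involutive by Lemma~\ref{inv}. By (\ref{graph}),
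\begin{equation}\label{hloc}
h(v)=\bar a^T\bigl(\phi_s-\tfrac{\ii}{2}F\bigr)a\qquad
\text{for } v\in L_{\ii\phi_s+A},\ a=d\mu(v),
\end{equation}
so $L_+$ is positive exactly when (\ref{posi}) holds.
\end{proof}

Let us make (\ref{posi}) explicit. Testing it on real vectors gives $\phi_s>0$.
For $E\in\mathcal{A}_n$, the Hermitian matrix $\ii E$ has spectrum symmetric
about $0$. So, with $\|\cdot\|$ the operator norm,
\begin{equation}\label{eig}
\text{the least eigenvalue of }\ \textup{I}-\tfrac{\ii}{2}E\ \text{ is }\
1-\tfrac12\|E\|.
\end{equation}
Moreover $\|E\|<2$ if and only if $\textup{I}+\frac14E^2>0$. Taking
$E=\phi_s^{-1/2}F\phi_s^{-1/2}$, we see that (\ref{posi}) is the condition of
\cite[Thm.~3.2]{W2}: $\phi_s>0$ and $\phi_s+\frac14F\phi_s^{-1}F>0$ on $\Do$.

\emph{Remark}. Put $\zeta^\pm=d\theta\mp\frac12F\,d\mu$. Then (\ref{normal})
says that the entries of $\zeta^\pm-\ii(\phi_s\pm C)\,d\mu$ are the
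$(1,0)$-forms of $J_\pm$. So $(\tau,C,F)$ is the triple of \cite{W2}, and
$\zeta^\pm$ are the admissible connections used there. (Transposing the index
conventions changes the signs of $C$ and $F$, which affects no statement.) If
$\mathcal{D}$ is the span of the $X_j$, then $J_\pm\mathcal{D}=\ker\zeta^\pm$.
Hence $J_+$ is anti-diagonal, meaning $J_+\mathcal{D}=J_-\mathcal{D}$, exactly
when $F=0$. It is K\"ahler exactly when $A=0$, and then (\ref{normal}) is
(\ref{pot}).

\section{Compactification}\label{com}
For a constant complex anti-symmetric matrix $A$, define the \emph{shear}
\[S_Av=v+\sum_{j,k}A_{jk}\,d\mu_k(v)\,X_j,\qquad v\in T_{\mathbb{C}}M.\]
No angle coordinates occur in this formula, so $S_A$ is a smooth $\T$-invariant
endomorphism of $T_{\mathbb{C}}M$ over the whole of $M$.

\begin{lemma}\label{shear}
The shears have the following properties.
\begin{itemize}
\item[i)] $S_AS_B=S_{A+B}$; in particular $S_A^{-1}=S_{-A}$.
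\item[ii)] Over $\Mo$, $S_AL_Z=L_{Z+A}$.
\item[iii)] $(S_AL)^\perp=S_{-A}L^\perp$ for every subbundle $L$.
\item[iv)] $h(S_Av)+h(S_{-A}v)=2h(v)$ for every $v\in T_{\mathbb{C}}M$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $a=d\mu(v)$ and $b=d\mu(w)$. By (\ref{ham}) we have $d\mu(S_Av)=a$, and
over $\Mo$ we have $d\theta(S_Av)=d\theta(v)+Aa$. This gives i) and ii). Again
by (\ref{ham}),
\[\Omega(S_Av,S_Bw)=\Omega(v,w)-(Aa)^Tb+a^TBb=\Omega(v,w)+a^T(A+B)b.\]
The case $B=-A$ gives iii). Since $\overline{S_Av}=S_{\bar A}\bar v$ and
$\bar A+A=F$, the same formula gives
\[h(S_{\pm A}v)=h(v)\pm\frac{1}{2\ii}\,\bar a^TFa,\]
and iv) follows by adding.
\end{proof}

\begin{theorem}\label{cano}
Let $J_+\in\GK(M)$, and let $(\tau,C,F)$ be the triple of its restriction to
$\Mo$. Then $L_0:=S_{-A}L_+$ is the $(0,1)$-bundle of a toric K\"ahler
structure $I_0\in\KK(M)$ with symplectic potential $\tau$, and
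$L_\pm=S_{\pm A}L_0$ on $M$.
\end{theorem}
\begin{proof}
$L_0$ is a smooth invariant subbundle of rank $n$ over all of $M$. Over $\Mo$
it equals $L_{\ii\phi_s}$, which is Lagrangian by (\ref{graph}) and involutive
by Lemma~\ref{inv}. By density $L_0$ is Lagrangian and involutive on $M$.
Therefore
\[L_+=S_AL_0,\qquad L_-=(S_AL_0)^\perp=S_{-A}L_0.\]
Both bundles are positive on $M$ by Lemma~\ref{dict}. So for every nonzero
$v\in L_0$, at any point of $M$,
\[2h(v)=h(S_Av)+h(S_{-A}v)>0.\]
Thus $L_0$ is positive and defines $I_0\in\KK(M)$. The equality
$L_0=L_{\ii\phi_s}$ over $\Mo$ says that $\tau$ is its potential.
\end{proof}

\section{Constructing toric GK structures from toric K\"ahler structures}
\label{con}
Let $I_0\in\KK(M)$ have $(0,1)$-bundle $L_0$ and potential $\tau$. The Gram
matrix $H_{jk}=\Omega(X_j,I_0X_k)$ of the $X_j$ is smooth, invariant and
nonnegative-definite on $M$. By (\ref{pot}) it equals $\phi_s^{-1}$ on $\Mo$.
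Hence $H$ and $H^{1/2}$ are continuous functions on $\Delta$, determined by
$\tau$. Let $\mathcal{A}_\tau$ be the set of $F\in\mathcal{A}_n$ such that
\begin{equation}\label{posi1}
\textup{I}+\tfrac14\bigl(H^{1/2}FH^{1/2}\bigr)^2\quad
\text{is positive-definite on }\Delta,
\end{equation}
or equivalently $\|H^{1/2}FH^{1/2}\|<2$ on $\Delta$. This is the condition
imposed in \cite[\S~6]{W2}.

\begin{lemma}\label{positive}
$S_AL_0$ is positive on $M$ if and only if $F\in\mathcal{A}_\tau$.
\end{lemma}
\begin{proof}
It suffices to show that at every point of $M$
\[\min_{0\neq v\in L_0}\frac{h(S_Av)}{h(v)}
=1-\tfrac12\bigl\|H^{1/2}FH^{1/2}\bigr\|.\]
The left side is the least eigenvalue of a smooth Hermitian form on $L_0$
relative to the Hermitian metric $h|_{L_0}$. So both sides are continuous on
$M$, and we need only compare them on $\Mo$. There $L_0=L_{\ii\phi_s}$, and by
(\ref{hloc}) the quotient equals
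\[\frac{\bar a^T(\phi_s-\frac{\ii}{2}F)a}{\bar a^T\phi_sa},\qquad a=d\mu(v).\]
Substitute $a=H^{1/2}c$ and apply (\ref{eig}).
\end{proof}

\begin{theorem}\label{main}
The formula $L_\pm=S_{\pm A}L_0$, with $A=\frac12F+\ii C$, defines a bijection
\[\{(I_0,C,F)\mid I_0\in\KK(M),\ C\in\mathcal{A}_n,\ F\in\mathcal{A}_\tau\}
\longrightarrow\GK(M),\]
where $\tau$ denotes the potential of $I_0$. Over $\Mo$, the image of
$(I_0,C,F)$ is the structure (\ref{normal}) with triple $(\tau,C,F)$.
\end{theorem}
\begin{proof}
Given $(I_0,C,F)$, the bundles $L_\pm=S_{\pm A}L_0$ are smooth and invariant on
$M$, and $L_-=L_+^\perp$ by Lemma~\ref{shear} iii). Over $\Mo$ they equal
$L_{\ii\phi_s\pm A}$, so they are involutive by Lemma~\ref{inv} and density.
By Lemma~\ref{positive}, $L_+$ is positive. Hence $L_+$ defines an element of
$\GK(M)$ with triple $(\tau,C,F)$.

The map is injective, because $L_+$ determines $A$ by Thm.~\ref{local} and then
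$L_0=S_{-A}L_+$. It is surjective by Thm.~\ref{cano}: any $J_+\in\GK(M)$ has
$L_+=S_AL_0$ for some $I_0\in\KK(M)$, and positivity of $L_+$ forces
$F\in\mathcal{A}_\tau$ by Lemma~\ref{positive}.
\end{proof}

\emph{Remark}. The set $\mathcal{A}_\tau$ is the open ball of radius $2$ for
the norm $F\mapsto\max_\Delta\|H^{1/2}FH^{1/2}\|$. So it is bounded, open and
convex, and $(I_0,C,tF)$ defines an element of $\GK(M)$ for every $t\in[0,1]$.
This is the family $J_+^t$ of \cite[Thm.~6.2]{W2}. Its member at $t=0$ is the
anti-diagonal structure $I_+$, whose extension to $M$ is the content of
\cite[Thm.~4.3]{W2}.

\begin{theorem}\label{moduli}
The quotient of $\GK(M)$ by the group of $\T$-equivariant symplectomorphisms is
in bijection with
\[\{(\tau,C,F)\mid\tau\in\mathrm{K},\ C\in\mathcal{A}_n,\
F\in\mathcal{A}_\tau\},\]
where $\tau$ is taken modulo affine functions.
\end{theorem}
\begin{proof}
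An equivariant symplectomorphism $\Phi$ preserves each $X_j$, and hence each
$d\mu_j$ by (\ref{ham}). So $\Phi_*$ commutes with every $S_A$. Under the
bijection of Thm.~\ref{main}, $\Phi$ therefore acts by
$(I_0,C,F)\mapsto(\Phi_*I_0,C,F)$. Now apply Thm.~\ref{AG}.
\end{proof}

This completes the proof of (a), (b) and (c). For comparison with \cite{ASU2},
we rewrite (\ref{posi1}) face by face. For an open face $P$ of $\Delta$, let
$V_P\subset\mathfrak{t}^*$ be its tangent space. We regard $F$ as a bilinear
form on $\mathfrak{t}^*$.

\begin{corollary}\label{face}
Let $\tau\in\mathrm{K}$. Then $F\in\mathcal{A}_\tau$ if and only if
$\Hess(\tau|_P)-\frac{\ii}{2}F|_{V_P}$ is positive-definite on every open face
$P$, including $\Do$.
\end{corollary}
\begin{proof}
Let $x\in P$, and number the facets so that $l_1,\dots,l_k$ are the functions
vanishing on $P$. Near $x$ we have
$\tau=\frac12\sum_{j\leq k}l_j\ln l_j+\tau'$ with $\tau'$ smooth, and
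$\tau=\tau'$ on $P$. For $a\in V_P$,
\[H(\Hess\tau')a=H(\Hess\tau)a=a\]
at interior points near $x$, so $H(\Hess\tau')a=a$ at $x$ by continuity. For
$j\leq k$, the function $l_j\circ\mu$ is minimal on $\mu^{-1}(x)$. So the
vector field generated by $u_j$ vanishes there, and $H(x)u_j=0$.

The number $\|H^{1/2}FH^{1/2}\|$ is the spectral radius of $HF$ and does not
depend on the basis of $\mathfrak{t}$. In a basis ending with $u_1,\dots,u_k$,
we have just shown that $H(x)$ is block diagonal with blocks
$\Hess(\tau|_P)^{-1}$ and $0$. The claim now follows from (\ref{eig}).
\end{proof}

\section{An explicit example on $\mathbb{C}P^3$}\label{ex}
Condition (\ref{posi}) asks that $\|H^{1/2}FH^{1/2}\|<2$ on $\Do$, whereas
(\ref{posi1}) asks for it on $\Delta$. Wang conjectured that the two are
equivalent for $\tau\in\mathrm{K}$, and verified this for $n=2$
\cite[\S~6]{W2}. We show that the equivalence fails for every $n\geq3$.

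Take $M=\mathbb{C}P^3$ with the Fubini--Study structure. Thus $\Delta$ is the
simplex on which $x_1,x_2,x_3$ and $x_0:=1-x_1-x_2-x_3$ are nonnegative, and
$\tau=\frac12\sum_{j=0}^3x_j\ln x_j$. We have
\[(\phi_s)_{jk}=\frac12\Bigl(\frac{\delta_{jk}}{x_j}+\frac1{x_0}\Bigr),\qquad
\det H=8x_0x_1x_2x_3.\]
Define $F\in\mathcal{A}_3$ by the cross product $Fv=v\times f$, where
$f=\sqrt3\,(1,1,1)^T$. For a symmetric invertible matrix $B$ one has
$BFBv=(\det B)\,v\times B^{-1}f$. Take $B=H^{1/2}$, and let
$\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of
$x_1,x_2,x_3$. Then
\[\bigl\|H^{1/2}FH^{1/2}\bigr\|^2=(\det H)\,f^T\phi_sf
=12\,(x_0\sigma_2+9\sigma_3)\]
on $\Do$, and the outer equality extends to $\Delta$ by continuity. The
elementary inequalities $9\sigma_3\leq\sigma_1\sigma_2$ and
$3\sigma_2\leq\sigma_1^2$ give
\[12\,(x_0\sigma_2+9\sigma_3)\leq12\,\sigma_2\leq4\sigma_1^2<4
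\qquad\text{on }\Do.\]
At the boundary point $(\frac13,\frac13,\frac13)$, however, the value is
exactly $4$.

So (\ref{posi}) holds and (\ref{posi1}) fails. For any $C$, the triple
$(\tau,C,F)$ defines an element of $\GK(\Mo)$ which, by Thm.~\ref{main}, is not
the restriction of an element of $\GK(M)$. For $n>3$, take the product with
$(\mathbb{C}P^1)^{n-3}$ and extend $F$ by zero.

\end{document}
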